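\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,xspace,algorithm,algorithmic,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\name}{\textsc{Hogwild!}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rms}[1]{\|#1\|_{\mathrm{rms}}}
\newcommand{\wn}[1]{|#1|_\mu}
\numberwithin{equation}{section}

\title{\name Without Atomics: Stochastic Gradient Descent\\ When Processors Overwrite Each Other}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\name runs stochastic gradient descent (SGD) on a shared vector without locks. It is known for letting processors overwrite each other, yet its theory assumes atomic additions, under which no update is ever lost. We analyze the algorithm with plain loads and stores, for any bounded-delay schedule that is independent of the samples. The effect of overwriting is governed by the \emph{contention} $\lambda$, the number of processors times the largest probability that a given write goes to a given coordinate. Suppose each write loop starts at a random position. Then for $\lambda=O(1)$ the algorithm attains the leading term of the serial rate on smooth nonconvex problems, up to a constant factor. For $n$ equally used coordinates this allows order $n$ processors, even if the gradients are dense, and that order is optimal. For large $\lambda$ the worst-case slowdown is $e^{\Theta(\lambda)}$, and three processors can diverge on $x^2/2$ at every constant stepsize. Randomly skipping contended writes reduces the slowdown to $O(\lambda)$, which is again optimal. We also analyze sampling without replacement.
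\end{abstract}

\section{Introduction}

Niu, Recht, R\'e and Wright~\cite{NRRW} proposed to parallelize SGD by giving all processors unrestricted access to the decision variable. They argued that overwrites are rare on sparse problems and do little harm. Their theorem, however, assumes that $x_v\leftarrow x_v+a$ is executed atomically. So do the sharper analyses that followed~\cite{DeSa,Lian,Mania,Leblond,Nguyen,Alistarh,SMJ}. An atomic update may be stale, but it is never erased. The ordinary instruction \texttt{x[v] += a} gives no such promise. It is a load followed by a store, and the store discards whatever was written in between. Preventing this requires a compare-and-swap or a similar primitive on every write, which is itself a form of synchronization.

It is tempting to model a lost update as a little extra noise. This is wrong in general. Whether an update survives depends on other samples, including future ones. An erased update can also return, if some processor loaded it in time. A coordinate can thus split into several versions that take turns in memory and evolve separately. We will see that this can destroy convergence on the simplest quadratic, with delay three and an arbitrarily small stepsize.

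In this work we determine when SGD tolerates overwriting. Suppose $p$ processors work on examples with at most $\Omega$ coordinates, and each coordinate occurs in at most a fraction $\Delta$ of the examples. With one extra random number per iteration, the contention is $\lambda=p\Delta/\Omega$. We show that for $\lambda=O(1)$, lost updates act on average as a well-conditioned diagonal preconditioner. They introduce no bias and cost only a constant factor in our bounds. The threshold $p\asymp\Omega/\Delta$ equals the dimension when coordinates are used equally often, so it is not a sparsity condition.

Section~\ref{sec:cost} defines contention and Section~\ref{sec:alg} defines the memory model. Section~\ref{sec:rates} states the convergence theorem. Section~\ref{sec:price} shows that the threshold is sharp and finds the cost of exceeding it. Section~\ref{sec:rr} treats sampling without replacement, which was used in the experiments of~\cite{NRRW} but left out of their analysis. Throughout, speedup is measured by counting iterations, and timing may be adversarial but may not depend on the samples.

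\section{Cost Functions and Write Contention}\label{sec:cost}

We minimize $f(x)=\E f_\xi(x)$ over $\R^n$, where $\xi$ is a random example. The function $f_\xi$ depends only on a set $e(\xi)$ of at most $\Omega$ coordinates. Write
\[
G(x;\xi)=\nabla f_\xi(x),\qquad \phi_v=\P(v\in e(\xi))>0,\qquad \Delta=\max_v\phi_v .
\]
Once updates can be lost, it matters when each coordinate is written. A \emph{write order} places the elements of $e(\xi)$ in distinct \emph{slots} among $1,\dots,\Omega$, possibly at random, and leaves the other slots empty. Let $A_v$ be the slot of $v$, with $A_v=0$ if $v\notin e(\xi)$. The order is \emph{neutral} if, for each $v$, the slot $A_v$ is independent of $\xi$ conditionally on $v\in e(\xi)$. We define
\begin{equation}\label{eq:lambda}
\theta:=\max_{v}\max_{1\le i\le\Omega}\P(A_v=i),\qquad \lambda:=p\,\theta ,
\end{equation}
and call $\lambda$ the \emph{contention}. Every order has $\theta\ge\Delta/\Omega$. This value is attained by the \emph{rotated order}: list $e(\xi)$ in any way, pad the list to length $\Omega$, and shift it cyclically by a uniform random offset. The rotated order is always neutral.

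\paragraph{Categorical features.} Suppose each example has one active feature in each of $\Omega$ fields, and the fields are written in a fixed sequence. A coordinate then always occupies the same slot, so the order is neutral as it stands, with $\theta=\Delta$. Matrix factorization has the same access pattern.

\paragraph{Text classification.} A common word or a bias term gives $\Delta=1$, as in the RCV1 experiment of~\cite{NRRW}. The rotated order still has $\lambda=p/\Omega$.

\paragraph{Dense and regular problems.} If every example has exactly $\Omega$ coordinates and all $\phi_v$ are equal, then $\Delta=\Omega/n$. The rotated order has $\lambda=p/n$, for every $\Omega$ from $1$ to $n$.

\medskip
Our main theorem also covers orders that are not neutral. It does so through their \emph{skew} $\beta$, defined by
\begin{equation}\label{eq:skew}
\kappa_v(x):=\E[G_v(x;\xi)\mid A_v]-\E[G_v(x;\xi)\mid \mathbf 1_{A_v\ne0}],\qquad
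\beta^2:=\sup_x\sum_v\big(\E|\kappa_v(x)|\big)^2 .
\end{equation}
A neutral order has $\beta=0$. If $\|G\|\le M$, then Cauchy--Schwarz gives $\beta^2\le\Delta M^2$ for every order.

\section{The Non-Atomic Algorithm}\label{sec:alg}

Each processor runs Algorithm~\ref{alg:main}. An access to an empty slot is an idle step. We say \emph{read} for the accesses in line 3 and \emph{load} for those in line 5.

\begin{algorithm}[h]
\caption{\name with plain loads and stores, for one processor}\label{alg:main}
\begin{algorithmic}[1]
\LOOP
\STATE Draw an example $\xi$ and its write order, independently of all other draws
\STATE Read $\hat x_v\leftarrow x_v$ for $v\in e(\xi)$, one coordinate at a time, and set $g\leftarrow G(\hat x;\xi)$
\FOR{$i=1,\dots,\Omega$, with $v$ the coordinate in slot $i$}
\STATE Load $a\leftarrow x_v$
\STATE Store $x_v\leftarrow a-\gamma g_v$
\ENDFOR
\ENDLOOP
\end{algorithmic}
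\end{algorithm}

The steps of the processors may be interleaved in any way that is fixed in advance. This is the oblivious adversary of distributed computing. Formally, a \emph{schedule} gives each iteration $j=1,2,\dots$ a \emph{lifetime}, which is a closed interval of positive times. Within the lifetime it fixes a time $r_j$ at which reading is complete, and a read, a load and a store time for each slot. Reads occur no later than $r_j$, stores occur after $r_j$, and each load occurs no later than its store. All store times are distinct. Following~\cite{Leblond}, we number the iterations so that $r_1\le r_2\le\cdots\to\infty$.

Let $x(t)$ be the memory after all stores at times at most $t$, with $x(0)=x_0$. A read at time $t$ returns $x_v(t)$, and a load at time $t$ returns the value of $x_v$ just before $t$. The vector $\hat x$ need never have existed in memory, and it may depend on $\xi$ through the read times. We assume a \emph{delay bound} $\tau\ge1$: iteration $j$ ends before iteration $k$ starts whenever $k\ge j+\tau$.

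An update is \emph{pending} at time $t$ if its load time is at most $t$ and its store time exceeds $t$. Coordinate $v$ is \emph{quiet} at $t$ if no update of $v$ is pending. Let $q>0$ be any number such that
\begin{equation}\label{eq:q}
\P(v\text{ is quiet at }t)\ge q\qquad\text{for all $v$ and $t$.}
\end{equation}
In Algorithm~\ref{alg:main} a processor has at most one pending slot at a time, and the schedule determines which. So we may always take
\begin{equation}\label{eq:qlambda}
q=(1-\theta)^p,\qquad\text{which is at least $1-\lambda$, and at least $4^{-\lambda}$ if $\theta\le1/2$.}
\end{equation}
The results of Section~\ref{sec:rates} use the schedule only through $\tau$ and $q$. They therefore cover other implementations as well. Atomic addition is the case where each load time equals its store time, and has $q=1$. Code that stores $\hat x_v-\gamma g_v$ without loading again admits $q=(1-\Delta)^p$.

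\section{Fast Rates without Atomic Updates}\label{sec:rates}

We assume that $f$ has a finite infimum $f_\star$, and put $F_0=f(x_0)-f_\star$. We assume that each $G(\cdot\,;\xi)$ is $\ell$-Lipschitz and that for all $x$
\begin{equation}\label{eq:noise}
\E\, G(x;\xi)=\nabla f(x),\qquad \E\|G(x;\xi)\|^2\le\sigma^2+R\|\nabla f(x)\|^2,\qquad\text{with }R\ge1/\Delta .
\end{equation}
The condition $R\ge1/\Delta$ is automatic when $\nabla f$ is unbounded~\cite{SMJ}. Set $\Lambda=\Delta\ell$. Then $\nabla f$ is $\Lambda$-Lipschitz, by the computation in~\eqref{eq:delta}. We let $L\le\Lambda$ be a Lipschitz constant of $\nabla f$. From here on, $C_0$ is a sufficiently large universal constant, and $C$ denotes universal constants that may change from line to line.

\begin{theorem}\label{thm:main}
Run Algorithm~\ref{alg:main} under any schedule with delay bound $\tau$ that satisfies~\eqref{eq:q}. Let $B=\lceil\max\{2\tau,R\}\rceil$ and $0<\gamma\le q^2/(C_0\Lambda B)$, and define
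\[
\cN:=\gamma\Big(L+\frac{\gamma B\Lambda^2}{q^2}\Big)(\sigma^2+B\beta^2)+(1-q)^2\beta^2 .
\]
Then for every $T\ge B$,
\begin{equation}\label{eq:main-a}
\frac1T\sum_{j=1}^T\E\|\nabla f(x(r_j))\|^2\le C\Big(\frac{F_0}{q\gamma T}+\frac{\cN}{q^2}\Big).
\end{equation}
Suppose also that $\|\nabla f\|^2\ge2c(f-f_\star)$ for some $0<c\le L$, as holds when $f$ is $c$-strongly convex. Then
\begin{equation}\label{eq:main-b}
\E f(x(r_T))-f_\star\le\frac Cq\Big(F_0\,e^{-qc\gamma T/2}+\frac{\cN}{q^2c}\Big).
\end{equation}
\end{theorem}

Consider a neutral order with $\lambda\le1/2$, for instance the rotated order with $p\le\Omega/(2\Delta)$. Then $\beta=0$ and we may take $q=1/2$. Choose $\gamma$ to be a small multiple of $\min\{\epsilon/(L\sigma^2),\ \sqrt\epsilon/(\Lambda\sigma\sqrt B),\ 1/(\Lambda B)\}$. For $\epsilon\le LF_0$, the average in~\eqref{eq:main-a} is then at most $\epsilon$ after
\begin{equation}\label{eq:complexity}
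T=O\Big(\frac{LF_0\sigma^2}{\epsilon^2}+\frac{\Lambda F_0\,\sigma\sqrt{R+\tau}}{\epsilon^{3/2}}+\frac{\Lambda F_0(R+\tau)}{\epsilon}\Big)
\end{equation}
iterations in total. The first term is that of serial SGD, and it involves neither $p$ nor $\tau$. When $\Lambda=O(L)$, the whole bound is $O(LF_0(\sigma^2/\epsilon^2+(R+\tau)/\epsilon))$. This is the rate that Stich, Mohtashami and Jaggi~\cite{SMJ} obtain \emph{with} atomic updates, and it gives linear speedup for $\tau=O(R+\sigma^2/\epsilon)$. For general $q$, the bound~\eqref{eq:complexity} grows by a factor $O(q^{-3})$.

Suppose for comparison that the problem is regular, $\Omega=O(1)$, $\Lambda=O(L)$ and $\tau=O(p)$. Then $R\ge n/\Omega$, and we obtain linear speedup on order $n$ processors. The analysis of~\cite{NRRW} permits $o(n^{1/4})$ processors and requires atomic updates. If the order is not neutral and $\|G\|\le M$, the theorem leaves an error of $O(\lambda^2\Delta M^2)$ that does not vanish with $\gamma$.

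For neutral orders and constant $q$, the leading term obtained from~\eqref{eq:main-b} is $\tilde O(L\sigma^2/(c^2\epsilon))$, where $\tilde O$ hides logarithms. This has the same form as the bound in~\cite{NRRW}. In two cases we can remove a factor $L/c$ and reach the statistically optimal term.

\begin{proposition}\label{prop:convex}
In the setting of Theorem~\ref{thm:main}, let $f$ be $c$-strongly convex with minimizer $x_\star$, and let the order be neutral. Suppose that $A_v$ has the same distribution for all $v$, or that $1-q\le\frac12\sqrt{c/L}$. If $\gamma\le q^2c/(C_0\Lambda^2B)$ and $B$ divides $T$, then there is a random time $t\le r_T$, independent of the run, with
\[
\E f(x(t))-f_\star\le\frac{4\|x_0-x_\star\|^2}{q\gamma B}\,e^{-qc\gamma T/8}+\frac{C\gamma\sigma^2}{q^2}.
\]
\end{proposition}

For constant $q$ this gives $T=\tilde O(\sigma^2/(c\epsilon)+B\Lambda^2/c^2)$. The first case includes all dense and regular problems with the rotated order.

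The proofs are in the Appendix and have three steps. First, we call the update that a load observes the \emph{parent} of the ensuing store, so that the updates of each coordinate form a forest. All later values descend from the value at a quiet time. Hence exactly one line of descent survives, and each update joins it with probability at least $q$. Second, the forest of $v$ depends only on the slots of $v$. Under a neutral order it therefore says nothing about which examples made the updates, and survival merely rescales the $v$th partial derivative. Third, we follow a virtual iterate that contains only the surviving updates. It depends on the future, so the usual martingale argument is unavailable. We instead analyze $B$ iterations at a time, and control the distance to the real memory with a maximal inequality on forests.

\section{The Price of High Contention}\label{sec:price}

\subsection{Exponential instability}

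By~\eqref{eq:qlambda}, Theorem~\ref{thm:main} loses a factor $e^{O(\lambda)}$ when $\lambda$ is large and $\theta\le1/2$. This loss is real. Let $\xi$ be uniform on $\{1,\dots,n\}$, let $f_\xi(x)=x_\xi^2/2$, and let $x_0=(1,\dots,1)$. Here $\Omega=1$, $\theta=L=\Lambda=c=1/n$, $\sigma=0$ and $R=n$. With atomic updates and $\tau=p$, the bound~\eqref{eq:main-b} shows that the expected error stays below $F_0/4$ after $O(n+p)$ iterations.

\begin{theorem}\label{thm:lower}
For this problem let $p=3m$, so that $\lambda=3m/n$, and put $\nu=(1-1/n)^m\le e^{-\lambda/3}$. There is a schedule with $\tau=p$ that has the following properties.
\begin{enumerate}
\item If $\gamma>2\nu/(1-\nu)$, then $\E f(x(r_j))$ grows exponentially along a subsequence.
\item If $0<\gamma\le2\nu/(1-\nu)$, then $f(x(r_j))\ge F_0/4$ for all $j\le p\,(e^{\lambda/3}-1)/18$.
\end{enumerate}
In particular, for $n=1$, three processors diverge on $f(x)=x^2/2$ for every $\gamma>0$.
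\end{theorem}

\begin{proof}
Group the iterations into cohorts $k=0,1,\dots$ of size $m$. Cohorts $k$ and $k+3$ use the same processors. In round $k$, first cohort $k-3$ stores, then cohort $k$ starts and reads, and then cohort $k-1$ loads. Cohorts with negative index are omitted. The delay bound is $3m$.

Let $X_k$ be the value of a fixed coordinate $v$ after the stores of round $k$, so $X_0=X_1=X_2=1$. Cohort $k$ reads $X_k$ and loads $X_{k+1}$. Therefore
\[
X_{k+3}=\begin{cases}X_{k+1}-\gamma X_k&\text{if some member of cohort $k$ draws $v$,}\\ X_{k+2}&\text{otherwise.}\end{cases}
\]
The second case has probability $\nu$, independently of $X_k,X_{k+1},X_{k+2}$. So $a_k=\E X_k$ obeys the linear recurrence with characteristic polynomial
\[
\chi(s)=s^3-\nu s^2-(1-\nu)s+(1-\nu)\gamma .
\]
Under the hypothesis of part 1, $\chi(-1)=(1-\nu)\gamma-2\nu>0$, so $\chi$ has a root $s_0<-1$. Write $\chi(s)=(s-s_0)(s^2+b_1s+b_0)$. The recurrence gives
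\[
a_{k+2}+b_1a_{k+1}+b_0a_k=s_0^k\,(1+b_1+b_0)=s_0^k\,\frac{(1-\nu)\gamma}{1-s_0}.
\]
Thus $|a_k|$ grows exponentially along a subsequence. For $j$ in cohort $k$ we have $\E f(x(r_j))\ge a_k^2/2$, which proves part 1.

For part 2, induction gives $|X_k-1|\le(1+\gamma)^k-1$. This is less than $1/2$ for $k\le1/(3\gamma)$. Those cohorts contain at least $m/(3\gamma)\ge m(\nu^{-1}-1)/6$ iterations.
\end{proof}

When $n=1$, the memory alternates between two values that have no update in common, and each is moved by the gradient at the other. The instability is akin to the parasitic mode of the leapfrog method for differential equations.

\subsection{Speedup saturates at $\Omega/\Delta$ processors}

The next bound holds at every level of sparsity. Let $e$ be a uniform random set of $\Omega$ coordinates, and let $f_\xi(x)=\frac12\sum_{v\in e}(x_v-\zeta_v)^2$, where $\zeta\sim N(x_\star,I)$ is independent of $e$. Then $\Omega/\Delta=n$ and $f(x)-f_\star=\frac\Delta2\|x-x_\star\|^2$. Take $x_0=0$, and average all errors over $x_\star\sim N(0,I)$.

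\begin{proposition}\label{prop:saturate}
On this problem serial SGD can attain expected error at most $2n/T$ in $T$ iterations. There is a schedule with $\tau=p$ under which Algorithm~\ref{alg:main} has expected error at least $p/(4T)$ once $T=kp$ iterations have ended, for every $k\ge1$. This holds for all write orders and all stepsizes, which may vary with the iteration and the coordinate, provided they are chosen independently of the observations $\zeta$ and of $x_\star$.
\end{proposition}

\begin{proof}
Run serial SGD with $\gamma_j=2/(2+\Delta j)$. The mean squared error $a_j$ of a coordinate satisfies $a_j\le(1-\Delta\gamma_j)a_{j-1}+\Delta\gamma_j^2$, and so $a_j\le2\gamma_j$ by induction. The error is thus at most $\Omega\gamma_T\le2n/T$.

For the lower bound, run the processors in lockstep. In each round all of them read, and then, slot by slot, all of them load and all of them store. Among the stores to $v$ in one slot, only the last is ever observed. Condition on the supports, orders and stepsizes. After $k$ rounds, $x_v$ is a function of a fixed set of at most $k\Omega$ observations $\zeta_v$. Its mean squared error is at least the posterior variance $1/(1+k\Omega)$. The expected error is therefore at least $\Omega/(2+2k\Omega)\ge1/(4k)$.
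\end{proof}

\subsection{Skipping contended writes}

The slowdown in Proposition~\ref{prop:saturate} is linear in $\lambda=p/n$, while that in Theorem~\ref{thm:lower} is exponential. A small change to the algorithm closes the gap. It is a randomized form of the suggestion in~\cite{NRRW} to update heavily used variables less often. Let
\[
\pi_v=\min\Big\{1,\ \frac{1}{2p\max_{i\ge1}\P(A_v=i)}\Big\}.
\]
In \emph{thinned} \name, a processor executes lines 5 and 6 for $v$ with probability $\pi_v$, using stepsize $\gamma/\pi_v$. Otherwise it treats that slot as empty when writing.

\begin{proposition}\label{prop:thin}
For a neutral order and any number of processors, Theorem~\ref{thm:main} holds for thinned \name with $q=1/2$ and $\beta=0$, and with $\sigma^2$ and $R$ multiplied by $\max\{1,2\lambda\}$.
\end{proposition}

The proof is in Appendix~\ref{app:thin}. Proposition~\ref{prop:saturate} allows stepsizes equal to zero, so no skipping rule that ignores the observations improves this factor by more than a constant.

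\subsection{Bias from a fixed write order}

Neutrality cannot simply be dropped. Take two equally likely examples,
\[
f_+(x)=\tfrac12x_1^2+\tfrac12(x_2-1)^2,\qquad f_-(x)=\tfrac12(x_2+1)^2+\tfrac12x_3^2,
\]
whose average is minimized at $0$, and write coordinates in increasing order. Let two processors work in rounds. Both read, then they execute slot 1 in lockstep, and then they execute slot 2 one after the other. Per round, the expected number of surviving updates of $x_2$ is $3/4$ from $f_-$ and $1$ from $f_+$. So a round maps the mean $a$ of $x_2$ to $a-\gamma(7a-1)/4$. This mean converges to $1/7$ for every $0<\gamma<8/7$. Rotating the order removes the bias.

\section{Sampling without Replacement}\label{sec:rr}

Now let $\xi$ be uniform on $N$ examples, and run Algorithm~\ref{alg:main} in epochs. In each epoch the examples are assigned to $N$ iterations by a fresh uniform permutation, and the write orders are then drawn independently. All iterations of an epoch end before the next epoch starts. Within an epoch the interleaving is arbitrary but fixed in advance, and no delay bound is needed.

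\begin{proposition}\label{prop:rr}
Suppose the order is neutral, $\lambda\le1/2$, $R\le N$ and $\gamma\le1/(C_0\Lambda N)$. Let $z_k$ be the memory after $k$ epochs. Then
\[
\frac1K\sum_{k=0}^{K-1}\E\|\nabla f(z_k)\|^2\le\frac{4F_0}{\gamma NK}+C\gamma^2\Lambda^2N\sigma^2+4\lambda\gamma L\sigma^2 .
\]
\end{proposition}

The first two terms have the form known for serial random reshuffling~\cite{MKR}. The third is the noise term of sampling with replacement, multiplied by $\lambda$. It arises because the noise of a full pass sums to zero, so only the noise of the lost updates remains. The proof is in Appendix~\ref{app:rr}.

\section{Related Work}

The study of asynchronous gradient methods goes back to the work collected by Bertsekas and Tsitsiklis~\cite{BT}. After~\cite{NRRW}, the theory of \name was extended to nonconvex problems~\cite{DeSa,Lian}, inconsistent reads~\cite{Lian,Mania}, unbounded gradients~\cite{Leblond,Nguyen} and adaptive schedulers~\cite{Alistarh}. The sharpest rates we know of for coordinatewise writes are in~\cite{SMJ}, where linear speedup is proved for $\tau=O(1/\Delta)$. All of these works assume atomic additions. With that assumption, and with all of $x$ read before sampling, \cite{SMJ} needs only smoothness of $f$ and also treats general convex functions. Results that remove the delay bound~\cite{KSJ,MBEW,Maranjyan} concern a server that applies whole gradients indivisibly.

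The work closest to ours is by Zhao, Zhang and Li~\cite{ZZL}, building on~\cite{ZL}. They model overwriting by multiplying each gradient by a random diagonal $0/1$ matrix. They assume that this matrix is independent of the sample and has a fixed positive definite conditional mean. They also assume that each read differs from the resulting iterate only through the last $\tau$ gradients. Given these assumptions and bounded gradients, they prove an $O(1/\sqrt T)$ rate. The view of overwriting as diagonal scaling is thus theirs. Their assumptions, however, do not follow from bounded delay. The example of Section~5.4 violates independence, and the execution in Theorem~\ref{thm:lower} with $n=1$ violates the assumption on reads. We derive the scaling from the loads and stores themselves, and determine how many processors can be used.

Lost updates are more damaging to methods that maintain an invariant. Hsieh, Yu and Dhillon~\cite{HYD} show that non-atomic dual coordinate descent solves a perturbed problem. Leblond et al.~\cite{Leblond} report that asynchronous SAGA needs compare-and-swap to reach high accuracy.

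Our proof borrows the virtual iterate from perturbed iterate analysis~\cite{Mania} and error feedback~\cite{SK}. Tracing lines of descent backward is standard in population genetics~\cite{Kingman}, and Lemma~\ref{lem:tree} rests on the standard depth-first encoding of a tree.

\section{Conclusions}

SGD needs neither locks nor atomic instructions to run on order $\Omega/\Delta$ processors, provided the position of a write reveals nothing about the example behind it. Beyond that number, linear speedup fails in the worst case. The plain algorithm can then slow down exponentially, while random skipping limits the loss to the optimal linear factor.

Several questions remain open. We have not treated timing that depends on the data, which is why short examples are padded. We have also not treated nonsmooth or constrained problems, weak memory models, or the cost of cache coherence. Finally, we do not know whether the leading term of Proposition~\ref{prop:convex} holds at constant contention when coordinates are used unequally.

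\appendix
\section{Analysis of the Non-Atomic Algorithm}

Iteration $j$ has example $\xi_j$, slots $A_{j,v}$ and computed gradient $g_j$. Let $\cF_j$ be generated by the draws of iterations $1,\dots,j$, and let it be trivial for $j\le0$. Every store up to time $r_j$ belongs to an iteration numbered below $j$. Hence the history of the memory up to $r_j$ is $\cF_{j-1}$-measurable, and $g_j$ is $\cF_j$-measurable. By induction and the Lipschitz condition, every $g_j$ has a finite second moment. We write $\rms{X}=(\E\|X\|^2)^{1/2}$. Absolute values of vectors and the product $\circ$ are taken coordinatewise.

\subsection{Lines of descent}

Fix a coordinate $v$, and name its updates by their iteration numbers. The \emph{parent} of an update is the last update of $v$ stored strictly before its load time, if there is one. This defines a forest that depends only on the slots $(A_{j,v})_{j\ge1}$. A \emph{line} is an update together with all its ancestors, or the empty set. Let $\cC_v(t)$ be the line of the last update of $v$ stored by time $t$. Induction on the stores gives
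\begin{equation}\label{eq:line}
x_v(t)=x_v(0)-\gamma\sum_{j\in\cC_v(t)}g_{j,v}.
\end{equation}

\begin{lemma}\label{lem:quiet}
If $v$ is quiet at $t'$ and $t\ge t'$, then the members of $\cC_v(t)$ stored by time $t'$ are exactly those of $\cC_v(t')$.
\end{lemma}

\begin{proof}
An update stored after $t'$ is not pending at $t'$, so it also loads after $t'$. It therefore observes either a store made after $t'$ or the one that was current at $t'$. Now follow parents backward from time $t$.
\end{proof}

\begin{lemma}\label{lem:tree}
Attach random variables $\zeta_j$ to the nodes of a fixed finite rooted forest. Let $Y$ be the largest absolute value of their sum along a line.
\begin{enumerate}
\item If the $\zeta_j$ are independent and centered, then $\E Y^2\le16\sum_j\E\zeta_j^2$.
\item If they are a uniform permutation of fixed numbers with sum $0$ and sum of squares $S$, then $\E Y^2\le64S$.
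\end{enumerate}
\end{lemma}

\begin{proof}
Traverse the forest depth first. Just after a node is entered, its line consists of the nodes that have been entered and not yet left. So the sum along a line is a prefix sum in the order of entry minus a prefix sum in the order of exit. It follows that $\E Y^2$ is at most four times any bound on $\E\max_kS_k^2$ that holds for the prefix sums $S_k$ in every fixed order. In case 1, Doob's inequality gives the bound $4\sum_j\E\zeta_j^2$.

In case 2 we may assume there are $m\ge2$ nodes. Put $h=\lfloor m/2\rfloor$. The sequence $S_k/(m-k)$ is a martingale, and
\begin{equation}\label{eq:wor}
\E S_k^2=\frac{k(m-k)}{m(m-1)}\,S .
\end{equation}
Doob's inequality gives $\E\max_{k\le h}S_k^2\le4m^2\,\E S_h^2/(m-h)^2\le8S$. Reversing the order gives the same bound for $k>h$, for a total of $16S$.
\end{proof}

\subsection{Blocks and surviving updates}

For $b\ge0$, block $b$ is $J_b=\{bB+1,\dots,(b+1)B\}$. Put $t_b=r_{bB}$ for $b\ge1$, and $t_b=0$ for $b\le0$. Since $B\ge2\tau$, the delay bound has two consequences.
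\begin{enumerate}
\item[(B1)] An iteration in $J_b$ reads during $[t_{b-1},t_{b+1}]$ and stores during $(t_b,t_{b+2})$.
\item[(B2)] For $k\ge1$, whether $v$ is quiet at $t_k$ depends only on the draws of iterations $j$ with $|j-kB|<B/2$. For fixed $v$ these events are therefore independent.
\end{enumerate}
Each event in (B2) has probability at least $q$, so almost surely infinitely many occur. By Lemma~\ref{lem:quiet}, the indicator of $j\in\cC_v(t)$ is then constant for large $t$. Call its limit $s_{j,v}$, and define
\[
y_b=x_0-\gamma\sum_{j\le bB}s_j\circ g_j,\qquad z_b=x(t_{b-1}),\qquad \bar g_j=G(z_b;\xi_j)\quad(j\in J_b).
\]
The virtual iterate $y_b$ depends on future draws, but the anchor $z_b$ is $\cF_{(b-1)B}$-measurable. The step of the virtual iterate, and its version with gradients frozen at the anchor, are
\[
d_b=y_{b+1}-y_b=-\gamma\sum_{j\in J_b}s_j\circ g_j,\qquad \bar d_b=-\gamma\sum_{j\in J_b}s_j\circ\bar g_j .
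\]

\begin{lemma}\label{lem:drift}
Let $Q_j$ be the deterministic diagonal matrix with entries $\P(s_{j,v}=1\mid A_{j,v}\ne0)$. These entries lie in $[q,1]$, and for $j\in J_b$,
\[
\big\|\,\E[s_j\circ\bar g_j\mid\cF_{(b-1)B}]-Q_j\nabla f(z_b)\big\|\le(1-q)\beta .
\]
\end{lemma}

\begin{proof}
Condition on $A_{j,v}=i\ne0$, and let $t$ be the store time of that slot. With probability at least $q$, no other iteration has an update of $v$ pending at $t$, because that event is independent of the draw of $j$. On this event $v$ is quiet at $t$, and Lemma~\ref{lem:quiet} gives $s_{j,v}=1$. Thus
\begin{equation}\label{eq:survive}
\P(s_{j,v}=1\mid A_{j,v}=i)\ge q .
\end{equation}

To decide whether $j$ lies on a later line, follow parents backward until $j$ is reached or passed. This involves only updates stored no earlier than $j$. By (B1), $s_{j,v}$ is therefore a function of the slots $A_{k,v}$ with $k>(b-1)B$, and these are independent of $\cF_{(b-1)B}$.

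Now condition on $\cF_{(b-1)B}$, which fixes $z_b$. Given all the slots of $v$ as well, the mean of $\bar g_{j,v}$ is
\begin{equation}\label{eq:condmean}
a_{j,v}:=\mathbf 1_{A_{j,v}\ne0}\,\partial_vf(z_b)/\phi_v+\kappa_{j,v},
\end{equation}
where $\kappa_{j,v}$ is the variable $\kappa_v(z_b)$ of~\eqref{eq:skew} for iteration $j$. The first term contributes $(Q_j)_{vv}\,\partial_vf(z_b)$ to $\E[s_{j,v}\bar g_{j,v}]$. The variable $\kappa_{j,v}$ is a centered function of $A_{j,v}$ that vanishes when $A_{j,v}=0$. So by~\eqref{eq:survive},
\[
|\E[s_{j,v}\kappa_{j,v}]|=|\E[(1-s_{j,v})\kappa_{j,v}]|\le(1-q)\,\E|\kappa_{j,v}| .
\]
Square this and sum over $v$.
\end{proof}

\subsection{Bounding the fluctuations}

Define nonnegative random vectors $W_b$, $U_b$ and $P_b$ by
\begin{gather*}
W_{b,v}=\max_{\text{lines }\cC}\Big|\gamma\sum_{j\in\cC\cap J_b}g_{j,v}\Big|,\qquad
P_b=\gamma\sum_{j\in J_b}|g_j-\bar g_j|,\\
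U_{b,v}=\operatorname{diam}\big(\{x_v(t):t_{b-1}\le t\le t_{b+1}\}\cup\{y_{b,v}\}\big).
\end{gather*}
Then $|d_b|\le W_b$, $|d_b-\bar d_b|\le P_b$ and $|y_b-z_b|\le U_b$. Put
\[
\eta=\gamma B\Lambda,\quad u_b=\rms{U_b},\quad w_b=\rms{W_b},\quad h_b=\rms{\nabla f(z_b)},\quad m_b^2=h_b^2+\beta^2+\sigma^2/B .
\]
For $K\ge1$ and $0\le\mu\le q/100$, we measure sequences in the norm $\wn{a}^2=\sum_{b=0}^{K-1}(1-\mu)^{K-1-b}a_b^2$. Let $Z$ be the sum of these $K$ weights.

\begin{lemma}\label{lem:fluct}
We have $\rms{P_b}\le2\eta u_b$. If $\eta\le q/48$, then
\[
\wn{w}\le12\gamma B\wn{m},\qquad \wn{u}\le144\gamma B\wn{m}/q .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the error from freezing.} For $j\in J_b$ let $\delta_j=|g_j-\bar g_j|$. Let $D_{j,v}$ be the maximum of $|x_v(t)-z_{b,v}|$ over $t_{b-1}\le t\le r_j$. The vector $D_j$ is $\cF_{j-1}$-measurable, and $D_j\le U_b$. Whatever the read times are, $\|\delta_j\|^2\le\ell^2\sum_{v\in e(\xi_j)}D_{j,v}^2$. Moreover $\delta_{j,v}=0$ unless $v\in e(\xi_j)$. Taking conditional expectations, and applying Cauchy--Schwarz in each coordinate, we obtain
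\begin{equation}\label{eq:delta}
\begin{aligned}
\E[\|\delta_j\|^2\mid\cF_{j-1}]&\le\Delta\ell^2\|D_j\|^2\le R\Lambda^2\|D_j\|^2,\\
\|\E[\delta_j\mid\cF_{j-1}]\|^2&\le\Delta\,\E[\|\delta_j\|^2\mid\cF_{j-1}]\le\Lambda^2\|D_j\|^2 .
\end{aligned}
\end{equation}
Split $\sum_j\delta_j$ into its conditional means and a martingale. Since $R\le B$, this gives $\rms{P_b}\le\gamma(B+\sqrt{BR})\Lambda u_b\le2\eta u_b$.

\emph{Step 2: one block.} Define $\bar W_b$ like $W_b$, with $\bar g_j$ in place of $g_j$, so that $W_b\le\bar W_b+P_b$. Write $\bar g_{j,v}=a_{j,v}+\zeta_{j,v}$ with $a_{j,v}$ as in~\eqref{eq:condmean}. Given $\cF_{(b-1)B}$ and all slots of $v$, the $\zeta_{j,v}$ for $j\in J_b$ are independent and centered. The forest that ancestry induces on the updates in $J_b$ is then fixed, so Lemma~\ref{lem:tree} applies to it. Given $\cF_{(b-1)B}$ alone, the $a_{j,v}$ are independent and identically distributed. With expectations conditional on $\cF_{(b-1)B}$, and for any one $j\in J_b$, we get
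\begin{align*}
\E\bar W_{b,v}^2&\le2\gamma^2\big(B^2(\E|a_{j,v}|)^2+B\,\E a_{j,v}^2+16B\,\E\zeta_{j,v}^2\big)\\
&\le2\gamma^2\big(2B^2(\partial_vf(z_b))^2+2B^2(\E|\kappa_{j,v}|)^2+16B\,\E\bar g_{j,v}^2\big).
\end{align*}
Sum over $v$, take full expectations, and use~\eqref{eq:noise} with $R\le B$. The result is $\rms{\bar W_b}\le6\gamma Bm_b$, and hence
\begin{equation}\label{eq:w}
w_b\le6\gamma Bm_b+2\eta u_b .
\end{equation}

\emph{Step 3: old blocks are forgotten.} By~\eqref{eq:line}, each number in the set defining $U_{b,v}$ equals $x_v(0)$ plus contributions from the blocks $a\le b$. The contribution of block $a$ has absolute value at most $W_{a,v}$. Suppose $v$ is quiet at $t_k$ for some $k$ with $a+3\le k\le b-1$. Then (B1) and Lemma~\ref{lem:quiet} show that block $a$ contributes the same amount to all these numbers. Let $I_{a,b,v}$ indicate that there is no such $k$. We have shown that
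\[
U_{b,v}\le2\sum_{a=0}^bW_{a,v}I_{a,b,v}.
\]
The ancestry among the updates of block $a$ is settled before $t_{a+2}$, so $W_a$ is $\cF_{(a+2)B}$-measurable. By (B2), $I_{a,b,v}$ is independent of $W_a$, and its mean is at most $(1-q)^{(b-a-3)_+}$. Minkowski's inequality yields
\[
u_b\le2\sum_{i=0}^b(1-q)^{(i-3)_+/2}\,w_{b-i}.
\]
Shifting a sequence by $i$ places multiplies its norm by at most $(1-\mu)^{-i/2}$. Also $(1-q)/(1-\mu)\le1-0.99q$. Therefore
\[
\wn{u}\le2(1-\mu)^{-3/2}\Big(3+\sum_{i\ge0}(1-0.99q)^{i/2}\Big)\wn{w}\le\frac{12}q\wn{w}.
\]
Together with~\eqref{eq:w}, this gives $\wn w\le6\gamma B\wn m+(24\eta/q)\wn w$. Both bounds follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By smoothness of $f$,
\[
f(y_{b+1})\le f(y_b)+\nabla f(z_b)^T\bar d_b+\|\nabla f(z_b)\|\,\|P_b\|+L\|U_b\|\,\|W_b\|+\tfrac L2\|W_b\|^2 .
\]
Let $\Phi_b=\E f(y_b)-f_\star$. Lemmas~\ref{lem:drift} and~\ref{lem:fluct}, followed by two uses of $st\le s^2/8+2t^2$, give
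\begin{align*}
\Phi_{b+1}-\Phi_b&\le-\gamma Bqh_b^2+\gamma B(1-q)\beta h_b+2\eta h_bu_b+Lu_bw_b+\tfrac L2w_b^2\\
&\le-\tfrac34\gamma Bqh_b^2+\frac{\gamma B}q\big(2(1-q)^2\beta^2+8\Lambda^2u_b^2\big)+Lu_bw_b+\tfrac L2w_b^2 .
\end{align*}
To prove~\eqref{eq:main-a}, set $\mu=0$. To prove~\eqref{eq:main-b}, set $\mu=\gamma Bqc/2\le q/100$ and note that
\[
h_b^2\ge\tfrac12\E\|\nabla f(y_b)\|^2-L^2u_b^2\ge c\Phi_b-L^2u_b^2 .
\]
In both cases we obtain
\begin{equation}\label{eq:recursion}
\Phi_{b+1}\le(1-\mu)\Phi_b-\tfrac14\gamma Bqh_b^2+\frac{\gamma B}q\big(2(1-q)^2\beta^2+9\Lambda^2u_b^2\big)+Lu_bw_b+\tfrac L2w_b^2 .
\end{equation}

Let $K=\lceil T/B\rceil$. Multiply~\eqref{eq:recursion} by $(1-\mu)^{K-1-b}$ and sum over $b<K$. By Lemma~\ref{lem:fluct}, the terms containing $u$ or $w$ add up to at most
\[
\frac{C_1(\gamma B)^2}q\Big(L+\frac{\gamma B\Lambda^2}{q^2}\Big)\Big(\wn h^2+Z\,\frac{\sigma^2+B\beta^2}B\Big),\qquad C_1=9\cdot144^2 .
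\]
The middle factor is at most $2\Lambda$. If $C_0\ge16C_1$, the coefficient of $\wn h^2$ here is at most $\gamma Bq/8$. Hence
\begin{equation}\label{eq:Psi}
\Phi_K+\tfrac18\gamma Bq\wn h^2\le\Psi:=(1-\mu)^KF_0+C_1\gamma BZ\cN/q .
\end{equation}
We now return from the virtual iterate to the memory. Lemma~\ref{lem:fluct}, inequality~\eqref{eq:Psi} and $\gamma BL\le q^2$ give
\begin{equation}\label{eq:back}
L\big(\wn u^2+\wn w^2\big)\le\frac{CL(\gamma B)^2}{q^2}\Big(\wn h^2+Z\,\frac{\sigma^2+B\beta^2}B\Big)\le\frac{C\Psi}q .
\end{equation}

For $j\in J_b$ we have $|x(r_j)-z_b|\le U_b$. When $\mu=0$, it follows that
\[
\sum_{j=1}^T\E\|\nabla f(x(r_j))\|^2\le2B\big(\wn h^2+L^2\wn u^2\big)\le\frac{C\Psi}{\gamma q}.
\]
Since $BZ=BK\le2T$, this proves~\eqref{eq:main-a}.

Finally, smoothness implies $\|\nabla f\|^2\le2L(f-f_\star)$, and hence $f(x)-f_\star\le2(f(y)-f_\star)+L\|x-y\|^2$ for all $x,y$. Since $T\in J_{K-1}$, we have $|x(r_T)-y_K|\le U_{K-1}+W_{K-1}$. So~\eqref{eq:Psi} and~\eqref{eq:back} give $\E f(x(r_T))-f_\star\le C\Psi/q$. The bounds $Z\le1/\mu$ and $\mu K\ge qc\gamma T/2$ complete the proof of~\eqref{eq:main-b}. \qed

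\subsection{Proof of Proposition~\ref{prop:convex}}

Let $\psi(z)=(z-x_\star)^T\nabla f(z)$. This quantity is at least as large as each of $f(z)-f_\star$, $c\|z-x_\star\|^2$ and $\|\nabla f(z)\|^2/L$. Under the first hypothesis, $Q_j$ is a multiple of the identity. Under the second, $\|I-Q_j\|\le\frac12\sqrt{c/L}$, while $\|z-x_\star\|\,\|\nabla f(z)\|\le\sqrt{L/c}\;\psi(z)$. In either case $(z-x_\star)^TQ_j\nabla f(z)\ge q\psi(z)/2$.

Put $\psi_b=\E\psi(z_b)$ and $\rho_b=\E\|y_b-x_\star\|^2$. Expanding the square and using Lemmas~\ref{lem:drift} and~\ref{lem:fluct} gives
\[
\rho_{b+1}\le\rho_b-\gamma Bq\psi_b+4\eta u_b\sqrt{\psi_b/c}+2u_bw_b+w_b^2 .
\]
The third term is at most $\gamma Bq\psi_b/4+16\gamma B\Lambda^2u_b^2/(cq)$. Also $\psi_b\ge c\rho_b/2-cu_b^2$. With $\mu=\gamma Bqc/8$, the bound on $\gamma$ therefore yields
\[
\rho_{b+1}\le(1-\mu)\rho_b-\tfrac12\gamma Bq\psi_b+qu_b^2+2u_bw_b+w_b^2 .
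\]
Take the weighted sum over $b<K=T/B$. By Lemma~\ref{lem:fluct}, the last three terms contribute at most $C(\gamma B)^2\wn m^2/q$. Since $m_b^2\le L\psi_b+\sigma^2/B$ and $C_0$ is large,
\[
\tfrac14\gamma Bq\sum_{b<K}(1-\mu)^{K-1-b}\psi_b\le(1-\mu)^K\rho_0+C\gamma^2BZ\sigma^2/q .
\]
Choose $t=t_{b-1}$ with probability $(1-\mu)^{K-1-b}/Z$, and use $Z\ge1$. \qed

\subsection{Proof of Proposition~\ref{prop:thin}}\label{app:thin}

Include the skipping coins $\varepsilon_v\in\{0,1\}$ in the draw of each iteration. Replace $A_v$ by $\varepsilon_vA_v$, $\phi_v$ by $\pi_v\phi_v$, and $G_v$ by $\varepsilon_vG_v/\pi_v$. The new gradient is unbiased and has skew zero. A given slot writes to $v$ with probability at most $1/(2p)$, so~\eqref{eq:q} holds with $q=1/2$.

Beyond these facts, the proof of Theorem~\ref{thm:main} uses the gradient only through the second moment bound in~\eqref{eq:noise} and the final bounds in the two lines of~\eqref{eq:delta}. The coins of iteration $j$ are independent of the values it reads. Averaging over them leaves $\E[\delta_j\mid\cF_{j-1}]$ unchanged, and multiplies second moments by at most $\max_v1/\pi_v=\max\{1,2\lambda\}$. All three bounds thus hold once $\sigma^2$ and $R$ are multiplied by this factor. \qed

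\subsection{Proof of Proposition~\ref{prop:rr}}\label{app:rr}

Consider one epoch. Condition on its starting point $z$, and let $z'$ be its end point. Put $h=\|\nabla f(z)\|$, $\eta=\gamma N\Lambda$ and $\bar g_j=G(z;\xi_j)$. Build the forests from the updates of this epoch only, and say that an update survives if it lies on the final line. Define $\bar d$, $\bar W$ and $P$ as before, with the epoch as the block. Let $U_v$ be the maximum of $|x_v(t)-z_v|$ during the epoch.

Exactly $N_v=N\phi_v$ examples contain $v$. For these, write $G_v(z;\xi)=\partial_vf(z)/\phi_v+\zeta_v(\xi)$. The numbers $\zeta_v(\xi)$ sum to zero, and their squares sum to some $S_v\le N\,\E G_v(z;\xi)^2$. By neutrality, given all slots of $v$, these examples are uniformly permuted over the updates of $v$.

Given $A_{j,v}=i\ne0$, another iteration contains $v$ with probability $(N_v-1)/(N-1)\le\phi_v$. It thus has $v$ in any specified slot with probability at most $\theta$. By Lemma~\ref{lem:quiet} and a union bound, each update is lost with probability at most $\lambda$. The number $H_v$ of survivors therefore satisfies $\E H_v\ge(1-\lambda)N_v$.

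Given the slots, the sum of $\zeta_v$ over the survivors has mean zero. By~\eqref{eq:wor}, its second moment is at most $(1-H_v/N_v)S_v$. Using $\lambda\le1/2$ and $R\le N$, we conclude that
\[
\E[\nabla f(z)^T\bar d\,]\le-\tfrac12\gamma Nh^2,\qquad \E\|\bar d\|^2\le\gamma^2(2N^2h^2+\lambda N\sigma^2).
\]
Similarly, part 2 of Lemma~\ref{lem:tree} gives $\E\|\bar W\|^2\le130\gamma^2(N^2h^2+N\sigma^2)$.

Each coordinate occurs in at most $N\Delta$ examples. Hence, on every execution,
\[
\|P\|^2\le\gamma^2N\Delta\sum_j\|g_j-\bar g_j\|^2\le\gamma^2N\Delta\,\ell^2\sum_j\sum_{v\in e(\xi_j)}U_v^2\le\eta^2\|U\|^2 .
\]
Since $U\le\bar W+P$ and $\eta\le1/2$, it follows that $\|P\|\le2\eta\|\bar W\|$. Now use $|z'-z-\bar d|\le P$, smoothness, and $L\le1/(\gamma N)$:
\begin{align*}
\E f(z')-f(z)&\le-\tfrac12\gamma Nh^2+h\,\E\|P\|+L\,\E\|\bar d\|^2+L\,\E\|P\|^2\\
&\le-\tfrac38\gamma Nh^2+\frac{3\,\E\|P\|^2}{\gamma N}+L\,\E\|\bar d\|^2\\
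&\le-\tfrac14\gamma Nh^2+\gamma N\big(C\gamma^2\Lambda^2N\sigma^2+\lambda\gamma L\sigma^2\big).
\end{align*}
The last step uses $\eta\le1/C_0$. Summing over the epochs completes the proof. \qed

\end{document}
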